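\documentclass[10pt,letterpaper,journal]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Log-Concave Counterexamples to the Gaussian Completely Monotone
Conjecture from One Cauchy Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Zou, Fan, Gao, and Wang that an
explicit family $f_m$ of strictly log-concave densities violates the Gaussian
completely monotone conjecture at order $m$ for all large $m$. The proof
recovers their exact asymptotic. On a complex time disk of radius $m/3$, a
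Taylor polynomial of degree six approximates the entropy by a constant plus
three exponentials, and one application of Cauchy's inequality then gives the
$m$th derivative. The same estimate shows that the wrong sign lasts at least
until time $m/500$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Write $g_s(x)=(2\pi s)^{-1/2}e^{-x^2/(2s)}$ for the Gaussian density of
variance $s$. A probability density $f$ on $\R$ evolves under the heat flow as
$P_tf=f*g_t$, with $P_0f=f$, and its Boltzmann entropy at time $t$ is
\[
 \cH_f(t)=\int_{\R}P_tf\,\log P_tf\dd x.
\]
Cheng and Geng \cite{ChengGeng} conjectured that its derivatives alternate in
sign:
\begin{equation}
 (-1)^k\cH_f^{(k)}(t)\ge0\qquad(k\ge1,\ t>0).
 \label{eq:gcmc}
\end{equation}
This is the Gaussian completely monotone conjecture.

We study the counterexamples of Zou, Fan, Gao, and Wang \cite{ZFGW}. Put
\[
 r_w(x)=1+w\cos x+w^4\cos2x.
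\]
For an integer $m\ge5$, their density is
\begin{equation}
 f_m=c\,g_v\,r_a,\qquad a=2^{-m/4},\qquad v=\frac1{8a},
 \label{eq:family}
\end{equation}
with $c$ chosen to give total mass one. The parameters called
$a_m,b_m,\kappa_m$ in \cite{ZFGW} are $a,a^4,1/v$ here. Derivatives at $t=0$
are taken from the right.

\begin{theorem}
\label{thm:main}
Each $f_m$, $m\ge5$, is smooth, positive, strictly log-concave, and bounded by
a multiple of a Gaussian density. Let $\beta=3/(2\sqrt2)>1$. As $m\to\infty$,
\begin{equation}
 (-1)^m\cH_{f_m}^{(m)}(t)
 =-\Bigl(\frac{11}{96}+o(1)\Bigr)\beta^me^{-3t}
 \label{eq:main}
\end{equation}
uniformly for $0\le t\le\varepsilon_m:=m/500$. In particular,
\[
 (-1)^m\cH_{f_m}^{(m)}(0)=-\frac{11}{96}\beta^m+o(\beta^m),
\]
and for all large $m$ the left side of~\eqref{eq:main} is negative throughout
$[0,\varepsilon_m]$. Hence~\eqref{eq:gcmc} is false even among smooth strictly
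log-concave densities on $\R$.
\end{theorem}

This contains \cite[Theorem~1]{ZFGW}, which gives the asymptotic at $t=0$ and
the sign on an interval of unspecified length. Our main contribution is the
simpler proof. Corollary~\ref{cor:dimension} records the extension to higher
dimensions.

The conjecture grew out of Costa's concavity theorem for entropy power
\cite{Costa}. It is weaker than McKean's Gaussian optimality conjecture
\cite{McKean}, which Wang \cite{WangImplication} derived from the entropy power
conjecture \cite{Toscani}. On the line, \eqref{eq:gcmc} holds for $k\le4$
\cite{ChengGeng}, and for log-concave densities it holds for $k\le5$
\cite{ZAG,WangOtto}.

Gu and Sellke \cite{GuSellke} disproved~\eqref{eq:gcmc} at order five by a
computer-certified calculation for a finitely supported measure. They deduced
that some log-concave density fails at some order, without identifying the
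order. In dimensions two and higher, even log-convexity of the Fisher
information, a consequence of the conjecture, is false \cite{Hexagonal}.
Neither result describes the family~\eqref{eq:family}, for which the only
earlier proof we know is that of \cite{ZFGW}.

That proof differentiates an infinite double series for the entropy on the
circle and sums the result by spectral level. It then passes to the line by
bounding four different $m$th derivatives. These bounds use Fourier decay in a
complex strip, an exact moment identity, and a coefficient formula for a
nonlinear time change. The proof below needs neither the double series nor the
four derivative bounds.

\smallskip
\noindent\textbf{\textit{Proof strategy.}}
We approximate the entropy itself and differentiate only at the end. Up to a
change of scale and of time, the heat flow replaces $r_a$ by $r_w$ with
$w=ae^{-t/2}$. For complex $|t|\le m/3$ we have $|w|\le\delta:=ae^{m/6}$. The
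number $\delta$ tends to zero exponentially, but so slowly that
$m^2a=O(\delta^7)$. Every effect of the Gaussian envelope is $O(m^2a)$ by
inspection, apart from an additive constant. All these effects therefore fit
inside the remainder of a sixth-order Taylor expansion in $w$. The term $w^6$
has signed $m$th derivative $3^ma^6=\beta^m$ at zero, and Cauchy's inequality
bounds that of the remainder by $O(\sqrt m\,\delta\beta^m)$.

From \cite{ZFGW} we keep the curvature bound, the Gaussian factorization of
$P_tf_m$ and the resulting splitting of the entropy, the two averages that
produce $-11/96$, and the tensorization. All are proved again below. Complex
time also appears there, on the fixed disk $|t|\le1/2$, to treat one of the
four errors. Letting the radius in Cauchy's inequality grow with the order is
the classical saddle-point bound \cite[Ch.~VIII]{FS}. The new observation is
that the radius $m/3$ controls the tail of the series and all the envelope
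errors together.

\section{The Sixth-Order Calculation}
\label{sec:taylor}

Logarithms and square roots are principal, and all implied constants are
absolute. We use the Gaussian integral
\begin{equation}
 \int_{\R}g_s(y)e^{\ii ny}\dd y=e^{-n^2s/2},
 \qquad n\in\mathbb Z,\quad\operatorname{Re}s>0.
 \label{eq:gauss}
\end{equation}
On $\Omega=\{(w,s)\in\CC^2:|w|<\tfrac12,\ \operatorname{Re}s>\tfrac12|s|\}$,
define
\begin{align*}
 J(w,s)&=\int_{\R}g_s(y)\,r_w(y)\log r_w(y)\dd y,\\
 Q(w)&=\frac14w^2+\frac1{32}w^4-\frac{11}{96}w^6.
\end{align*}

\begin{lemma}[Taylor expansion]
\label{lem:taylor}
The function $J$ is holomorphic on $\Omega$, and there
\[
 J(w,s)=Q(w)+O\bigl(|w|^7+|s|^{-1}\bigr).
\]
\end{lemma}

\begin{proof}
Let $u=r_w(y)-1$, so that $|u|\le\frac98|w|<\frac9{16}$ for real $y$. The
integrand is holomorphic in $(w,s)$ and has a Gaussian majorant on each compact
subset of $\Omega$. Hence $J$ is holomorphic.

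Uniformly in $y$, we have $(1+u)\log(1+u)=T+O(|w|^7)$, where
\[
 T=u+\frac{u^2}2-\frac{u^3}6+\frac{u^4}{12}-\frac{u^5}{20}+\frac{u^6}{30}.
\]
Since $\int|g_s|=(|s|/\operatorname{Re}s)^{1/2}<\sqrt2$, the remainder
contributes $O(|w|^7)$ to $J$. As a function of $y$, $T$ is a trigonometric
polynomial of degree at most $12$ with bounded coefficients. For $n\ne0$, the
integral~\eqref{eq:gauss} has modulus at most $e^{-|s|/4}\le4/|s|$. Thus
$\int g_sT$ equals the mean of $T$ over a period, up to $O(|s|^{-1})$.

To find this mean, note that for $1\le k\le6$,
\[
 u^k=w^k\cos^ky+kw^{k+3}\cos^{k-1}y\,\cos2y+O(|w|^7).
\]
The second term has mean zero for $k=1,2$, has mean $\frac34w^6$ for $k=3$, and
is $O(|w|^7)$ for $k\ge4$. Up to $O(|w|^7)$, the means of $u,u^2,\dots,u^6$ are
therefore
\[
 0,\quad\tfrac12w^2,\quad\tfrac34w^6,\quad\tfrac38w^4,\quad0,\quad
 \tfrac5{16}w^6,
\]
and the mean of $T$ is
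$\frac14w^2-\frac18w^6+\frac1{32}w^4+\frac1{96}w^6=Q(w)$.
\end{proof}

\section{Complex Time and Completion of the Proof}
\label{sec:complex}

We start with the shape of $f_m$. Since $a\le2^{-5/4}$, we have
$a+a^4<\frac12$ and $a^3<\frac18$. Hence $\frac12<r_a<\frac32$, and the same
bounds hold for $c^{-1}=\int g_vr_a$. So $f_m$ is smooth, $0<f_m\le3g_v$, and
\begin{equation}
 (\log f_m)''\le-\frac1v+\frac{r_a''}{r_a}
 \le-8a+2(a+4a^4)\le-5a.
 \label{eq:concave}
\end{equation}
Let $\sigma^2=\int x^2f_m(x)\dd x$. The bounds $f_m\le3g_v$ and
$|r_a-1|\le2a$ also give
\begin{equation}
 \sigma^2\le3v,\qquad c=1+O(a).
 \label{eq:constants}
\end{equation}

\begin{lemma}[Entropy formula]
\label{lem:entropy}
For $t\ge0$, put $\lambda=1+t/v$ and $w=ae^{-t/(2\lambda)}$. Then
\begin{equation}
 \cH_{f_m}(t)=A(t)+c\,J(w,v/\lambda),
 \label{eq:entropy}
\end{equation}
where
\[
 A(t)=\log\frac{c}{\sqrt{2\pi v}}-\frac12\log\lambda
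 -\frac{\sigma^2+t}{2v\lambda}.
\]
\end{lemma}

\begin{proof}
For $t>0$, completing the square gives
\[
 g_v(y)\,g_t(x-y)=g_{v\lambda}(x)\,g_{t/\lambda}(y-x/\lambda).
\]
Multiply by $c\,r_a(y)$ and integrate in $y$. By~\eqref{eq:gauss}, the
amplitudes $a$ and $a^4$ become $ae^{-t/(2\lambda)}=w$ and
$a^4e^{-2t/\lambda}=w^4$. Thus
\[
 P_tf_m(x)=c\,g_{v\lambda}(x)\,r_w(x/\lambda),
\]
which is also true at $t=0$. Now integrate the logarithm of this product
against $P_tf_m$. The factor $c\,g_{v\lambda}$ contributes $A(t)$, because
$P_tf_m$ has mass one and second moment $\sigma^2+t$. The last factor
contributes $c\,J(w,v/\lambda)$, by the substitution $x=\lambda y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion was proved at the start of this section, so
only~\eqref{eq:main} remains. Set
\[
 \delta=ae^{m/6}=e^{-\eta m},\qquad
 \eta=\frac{\log2}4-\frac16=0.0066\ldots.
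\]
Then $\delta\to0$. Since $a\le e^{-m/6}$ and $7\eta<\frac16$, we also have
\begin{equation}
 m^2a=O(\delta^7).
 \label{eq:scales}
\end{equation}

\smallskip
\textbf{\textit{Uniform approximation.}}
Let $m$ be large and let $t$ range over
\[
 D=\{t\in\CC:|t|\le m,\ \operatorname{Re}t\ge-m/3\}.
\]
Here $\lambda=1+8at=1+O(ma)$, so $t/\lambda=t+O(m^2a)$. Together with
$|ae^{-t/2}|\le\delta$, this gives
\[
 w=ae^{-t/2}+O(m^2a),\qquad |w|\le2\delta.
\]
In particular $(w,v/\lambda)\in\Omega$. Therefore~\eqref{eq:entropy} extends
$\cH_{f_m}$ from $[0,m]$ to a holomorphic function on a neighborhood of $D$.

By~\eqref{eq:constants}, $A(t)=A(0)+O(ma)$. By~\eqref{eq:constants},
Lemma~\ref{lem:taylor}, and $|\lambda/v|=O(a)$,
\begin{align*}
 c\,J(w,v/\lambda)&=Q(w)+O(\delta^7+a)\\
 &=Q(ae^{-t/2})+O(\delta^7+m^2a).
\end{align*}
In view of~\eqref{eq:scales}, we obtain, uniformly on $D$,
\begin{equation}
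 \cH_{f_m}(t)=A(0)+Q(ae^{-t/2})+O(\delta^7).
 \label{eq:uniform}
\end{equation}

\smallskip
\textbf{\textit{Cauchy's inequality.}}
Let $0\le t\le m/500$. The closed disk of radius $m/3$ about $t$ lies in $D$,
and the remainder in~\eqref{eq:uniform} is holomorphic. Its $m$th derivative at
$t$ is therefore bounded by a constant times
\[
 m!\Bigl(\frac3m\Bigr)^m\delta^7
 =\frac{m!\,e^m}{m^m}\,\delta\beta^m
 =O\bigl(\sqrt m\,\delta\beta^m\bigr).
\]
Here we used $\delta^6=a^6e^m$, $3^ma^6=\beta^m$, and Stirling's formula. The
$m$th derivative of $Q(ae^{-t/2})$, multiplied by $(-1)^m$, is
\[
 \frac{2^{-m/2}}4e^{-t}+\frac1{32}e^{-2t}-\frac{11}{96}\beta^me^{-3t}.
\]
The first two terms are less than one, and $\delta\beta^m\ge1$ because
$\beta>1.06>e^\eta$. Hence
\[
 (-1)^m\cH_{f_m}^{(m)}(t)
 =-\frac{11}{96}\beta^m\Bigl(e^{-3t}+O\bigl(\sqrt m\,e^{-\eta m}\bigr)\Bigr).
\]
Since $3t\le0.006\,m$ and $\eta>0.006$, the error in the parentheses is
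$o(e^{-3t})$ uniformly in $t$. This is~\eqref{eq:main}.
\end{proof}

The product construction of \cite{ZFGW} carries the result to $\R^N$, where
$P_t$ is convolution with $g_t^{\otimes N}$.

\begin{corollary}[All dimensions]
\label{cor:dimension}
For $m\ge5$ and $N=k+1\ge2$, the density $F=f_m\otimes g_{km}^{\otimes k}$ on
$\R^N$ is smooth, positive, strictly log-concave, and of Gaussian decay.
Formula~\eqref{eq:main} holds with $F$ in place of $f_m$, uniformly in $N$ and
in $0\le t\le m/500$.
\end{corollary}

\begin{proof}
The four properties pass to tensor products. Entropy is additive over the
factors, so
\[
 \cH_F(t)=\cH_{f_m}(t)-\frac k2\log\bigl(2\pi e(km+t)\bigr).
\]
The $m$th derivative of the last term has modulus
$\frac k2(m-1)!\,(km+t)^{-m}\le1$, whereas $\beta^me^{-3t}\to\infty$ uniformly
on the stated interval.
\end{proof}

\noindent\textbf{Use of generative AI.}
The argument and the text of this note were produced by an AI system. The
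material taken from earlier work is identified in
Section~\ref{sec:introduction}.

\end{document}
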